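\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[State-closed representations of metabelian groups]{On state-closed representations of finitely generated metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08, 20F16}
\keywords{Tree automorphisms, state-closed representations, metabelian groups, automaton groups, contracting groups.}

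\begin{abstract}
We determine which finitely generated groups $G$ embed in a finitely generated self-similar metabelian group. They are the metabelian groups for which every associated prime of characteristic zero of $G'$ defines a union of translates of a subtorus, and each of them embeds in a transitive metabelian automaton group. It follows that a finitely presented self-similar metabelian group cannot contain $\Z\wr\Z$, as conjectured by Kochloukova and Luiz. We decide self-similarity, transitive or not, for all groups $\Z[U]\rtimes U$ with $U$ a finitely generated multiplicative subgroup of a field. Furthermore, we show that every finitely generated split extension of an elementary abelian $p$-group by an abelian group is contracting, and we characterize the finitely generated metabelian groups having a faithful action of polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

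We are concerned with the problem of deciding which finitely generated metabelian groups act faithfully on a regular rooted tree in a \textit{state-closed}, or \textit{self-similar}, manner. The vertices of the tree are the words in a finite alphabet $Y$. The \textit{states} $g|_v$ of a tree automorphism $g$ are defined by $g(vw)=g(v)\,g|_v(w)$, and a group of automorphisms is state-closed if it contains the states of its elements. Such a group is called \textit{transitive} if it is transitive on $Y$. It is an \textit{automaton group} if it is finitely generated and each element has finitely many states. It is \textit{contracting} if there is a finite set which, for each $g$, contains $g|_v$ for all but finitely many $v$. We apply these terms to an abstract group when it has a faithful representation of the kind in question.

The first examples of interest are the lamplighter groups. Dantas and Sidki \cite{DS1} proved that $C_p\wr\Z^d$ is transitive self-similar for all $d$, and realized $C_2\wr\Z^2$ as an automaton group. Their construction was extended to other wreath products in \cite{BarSid} and to certain localizations in \cite{KS}. The latter paper also proves that $A\rtimes Q$ is transitive self-similar when $A$ is a finitely generated module of Krull dimension $1$ on which the finitely generated abelian group $Q$ acts faithfully. In the other direction, $\Z\wr\Z$ and the non-abelian free metabelian groups of finite rank are not transitive self-similar (\cite{DS2}, \cite{BDS}), although $\Z\wr\Z$ is an intransitive automaton group \cite{DSS}.

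Sidki asked for a classification of the finitely generated self-similar metabelian groups, and Dantas asked whether a finitely presented one can contain $\Z\wr\Z$. Both questions are recorded by Kochloukova and Luiz \cite{KL}, who conjecture that the second has a negative answer. Their theorem is the closest predecessor of our work. It says that a finitely presented group $A\rtimes\Z^s$, $s\geq2$, is not self-similar if $A$ is a cyclic module which is a domain of characteristic $0$ and Krull dimension $2$, every $A/pA$ is an infinite domain, and no nontrivial element of $\Z^s$ is algebraic in $A$.

We answer Sidki's question up to direct factors, with no restriction on the module or on the extension. Let $G$ be finitely generated and metabelian, and put $Q=G/G'$. For a prime ideal $\p$ of the group ring $\Z Q$, let $U(\p)$ be the image of $Q$ in the field of fractions of $\Z Q/\p$. Call a multiplicative subgroup of a field of characteristic $0$ \textit{toric} if any of its elements which are multiplicatively independent modulo algebraic numbers are algebraically independent. Call $G$ \textit{toric} if $U(\p)$ is toric for every associated prime $\p$ of the module $G'$ with $\p\cap\Z=0$. Geometrically, the zero set of each such $\p$ in $\Hom(Q,\mathbb{C}^\times)$ is a finite union of translates of a subtorus. For instance, if $d\geq 2$ and $h\in\Z[\Z^d]$ is irreducible with at least two terms, then $(\Z[\Z^d]/(h))\rtimes\Z^d$ is toric exactly when the exponents of $h$ lie on a line.

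\begin{theorem}\label{main}
(Classification) The following are equivalent for a finitely generated metabelian group $G$:

(1) $G$ embeds in a finitely generated self-similar metabelian group;

(2) $G$ embeds in a transitive metabelian automaton group;

(3) $G$ is a direct factor of a metabelian automaton group;

(4) $G$ is toric.
\end{theorem}

Section 2 recalls how representations arise from virtual endomorphisms and reduces embedding questions to coprimary modules. Section 3 contains the harder half of Theorem \ref{main}.

\begin{theorem}\label{non}
(Nonexistence) A finitely generated metabelian group which is not toric has no faithful state-closed representation, transitive or not.
\end{theorem}

There are two ingredients. The finiteness theorem for unit equations leaves only finitely many ways for iterated virtual endomorphisms to act on the non-toric part of the module. An extension argument in codimension two then shows that they cannot reduce divisibility by more than a bounded amount, however long they are iterated. We obtain the conjecture of \cite{KL}, together with a converse.

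\begin{corollary}\label{fp}
A finitely presented metabelian group embeds in a finitely generated self-similar metabelian group if and only if it does not contain $\Z\wr\Z$. In particular, no finitely presented self-similar metabelian group contains $\Z\wr\Z$.
\end{corollary}

In Section 4 we show that the behaviour of $C_p\wr\Z^d$ is shared by all modules of characteristic $p$, whatever their Krull dimension.

\begin{theorem}\label{charp}
(Characteristic $p$) Let $Q$ be a finitely generated abelian group and $M$ a finitely generated $\F_pQ$-module. Then $M\rtimes Q$ is a transitive contracting group, and hence an automaton group. Every finitely generated metabelian group with periodic commutator subgroup embeds in a transitive contracting metabelian group.
\end{theorem}

Section 5 gives the construction in characteristic $0$ and completes the proof of Theorem \ref{main}. For the affine groups over domains, which include the groups of \cite{DS1} and \cite{KL}, no overgroup is needed.

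\begin{theorem}\label{dom}
(Affine Groups) Let $U$ be a nontrivial finitely generated multiplicative subgroup of a field $K$, let $R=\Z[U]$ be the subring it generates, and let $G=R\rtimes U$.

(1) If $K$ has positive characteristic, or $U$ consists of algebraic numbers, then $G$ is a transitive automaton group.

(2) If $K$ has characteristic $0$ and $U$ is toric and contains a transcendental element, then $G$ is an automaton group but is not transitive self-similar.

(3) In all other cases $G$ is not self-similar.
\end{theorem}

In Section 6 we turn to overgroups which need not be metabelian. An action of a finitely generated group has \textit{polynomial growth} if all balls of radius $n\geq1$ in its Schreier graphs have at most $Cn^D$ points, for fixed $C$ and $D$. Le Boudec and Matte Bon \cite{LM} gave polynomial lower bounds for the growth of faithful actions of metabelian groups, and exponential ones for solvable groups of finite rank which are not virtually nilpotent. Define \textit{cyclotomic} multiplicative groups, and cyclotomic metabelian groups, by deleting the words ``modulo algebraic numbers'' from the definition of toric.

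\begin{theorem}\label{growth}
(Polynomial Growth) A finitely generated metabelian group has a faithful action of polynomial growth if and only if it is cyclotomic.
\end{theorem}

\begin{corollary}\label{contr}
A finitely presented metabelian group embeds in a contracting group if and only if it is periodic-by-(virtually nilpotent).
\end{corollary}

Two matters are left open. We do not decide in general when a toric group is itself self-similar. Nor do we decide whether a non-toric group can embed in an automaton group which is not metabelian.

\section{Virtual endomorphisms of metabelian groups}

\subsection{Similarity pairs}

Actions are on the left. A \textit{similarity pair} $(H,f)$ for $G$ consists of a subgroup $H$ of finite index and a homomorphism $f:H\to G$. Given a left transversal $T$ of $H$, the group $G$ acts on the words in $T$ by
\begin{equation}\label{rep}
g(tw)=t'\,g|_t(w),\qquad\text{where } gtH=t'H \text{ and } g|_t=f(t'^{-1}gt).
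\end{equation}
This representation is transitive and state-closed. Its kernel is the largest normal subgroup $N$ of $G$ with $N\leq H$ and $f(N)\leq N$, and the pair is \textit{simple} if this is trivial \cite{NS}. Several pairs $(H_i,f_i)$ give in the same way a representation whose alphabet is the disjoint union of the transversals. Its kernel is the largest normal subgroup contained in all $H_i$ and invariant under all $f_i$ \cite{DSS}.

We use two elementary facts. First, suppose that $|\cdot|:G\to[0,\infty)$ is subadditive, has finite sublevel sets, and satisfies
\begin{equation}\label{con}
|f(h)|\leq \tfrac12|h|+c\qquad(h\in H).
\end{equation}
Then $\bigl|\,g|_t\,\bigr|\leq\frac12|g|+c'$ for a constant $c'$, so (\ref{rep}) is contracting. Secondly, the product of the alphabets shows that transitive automaton groups, and transitive contracting groups, are closed under finite direct products.

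\subsection{Reduction to coprimary modules}

Let $Q$ be a finitely generated abelian group and $P=\Z Q$. For a prime $\p$ of $P$ write $R(\p)=P/\p$, let $K(\p)$ be its field of fractions, and let $\lambda_\p:P\to K(\p)$ be the natural map. Thus $U(\p)=\lambda_\p(Q)$. The characteristic of $\p$ is that of $K(\p)$. We call $\p$ toric or cyclotomic if it has characteristic $0$ and $U(\p)$ has that property. If $Q=G/G'$, we also regard $\lambda_\p$ as defined on $\Z G$.

A finitely generated multiplicative group $U$ is toric if and only if $U=E\times X$, where $E$ consists of algebraic numbers and $X$ has an algebraically independent basis. It is cyclotomic if and only if, in addition, $E$ is finite.

We refer to \cite{Eis} for commutative algebra. A finitely generated module is \textit{$\p$-coprimary} if $\p$ is its only associated prime. Then a power of $\p$ annihilates it, and the elements outside $\p$ act injectively. An irredundant primary decomposition embeds any finitely generated module $M$ in $\bigoplus_{\q\in\Ass M}M^\q$, where $M^\q$ is a $\q$-coprimary quotient of $M$. We write $m^\q$ for the components of $m$, and use subscripts for localization.

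\begin{lemma}\label{red}
Let $G$ be finitely generated and metabelian, $A=G'$ and $Q=G/A$.

(1) If $G$ is toric, so is every finitely generated subgroup of $G$.

(2) $G$ embeds in a finite direct product of groups $M\rtimes Q$, where each $M$ is a finitely generated coprimary module whose prime is either associated to $A$ or cyclotomic. The subgroup $A$ is mapped into the product of the modules $M$.
\end{lemma}

\begin{proof}
(\textbf{1}) Let $\Gamma\leq G$ be finitely generated, and let the prime $\p$ of $\Z[\Gamma/\Gamma']$ be the annihilator of $a\in\Gamma'$. Taking radicals of annihilators, we see that $\p$ is the intersection of the preimages of those $\q\in\Ass A$ for which $a^\q\neq0$. So it is the preimage of one such $\q$. Then $K(\p)\subseteq K(\q)$ and $U(\p)\leq U(\q)$.

(\textbf{2}) Let $I(\cdot)$ denote augmentation ideals and put $M=\Z Q\otimes_{\Z G}I(G)$. There is a standard exact sequence $0\to A\to M\to I(Q)\to0$, and $g\mapsto(1\otimes(g-1),gA)$ is the Magnus embedding of $G$ in $M\rtimes Q$. We have $\Ass M\subseteq\Ass A\cup\Ass\Z Q$, and the associated primes of $\Z Q$ are cyclotomic. Now use the primary decomposition of $M$.
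\end{proof}

\section{Nonexistence of faithful state-closed representations}

\subsection{Unit equations}

We need the following theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. \textit{Let $K$ be a field of characteristic $0$, let $\Delta\leq K^\times$ have finite torsion-free rank, and let $a_1,\dots,a_k\in K^\times$. Then $a_1x_1+\dots+a_kx_k=1$ has only finitely many solutions in $\Delta$ for which no nonempty subsum on the left vanishes.}

Let $U$ be a finitely generated multiplicative subgroup of a field $K$ of characteristic $0$. We write $\sqrt U$ for the group of elements of the algebraic closure $\overline K$ having a positive power in $U$. A \textit{minimal relation} is an equation $\sum_{i=0}^kc_iu_i=0$, with $u_i\in U$ and nonzero integers $c_i$, in which no proper nonempty subsum vanishes. The \textit{rigid part} $E$ of $U$ consists of the elements of $U$ having a positive power in the group generated by the ratios $u_i/u_j$ of all minimal relations.

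As $U/E$ is torsion-free, $U=E\times X$ with $X$ free abelian. Every vanishing sum splits into minimal relations, and each of these lies in one coset of $E$. Therefore
\begin{equation}\label{laurent}
\Z[U]=S[X]\ \text{ is a Laurent polynomial ring over the subring } S=\Z[E].
\end{equation}
In particular, if $U$ is not toric then $E$ contains a transcendental element.

\begin{lemma}\label{unit}
Let $U,E,S$ be as above.

(1) Let $U_1\leq K_1^\times$ be another such group, with rigid part $E_1$. There are only finitely many injective ring homomorphisms $\sigma:S\to\overline{K_1}$ with $\sigma(E)\leq\sqrt{U_1}$, and each of them satisfies $\sigma(E)\leq\sqrt{E_1}$.

(2) Suppose $E$ contains a transcendental element. Then there is $0\neq\pi_0\in S$ such that, for every $e\geq1$, the ideal $I_e=(u^e-1\mid u\in E)$ of $S$ contains a positive integer multiple of $\pi_0$.
\end{lemma}

\begin{proof}
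Normalize minimal relations by $u_0=1$, so that all $u_i$ lie in $E$.

(\textbf{1}) The map $\sigma$ takes a minimal relation to a minimal relation in $\sqrt{U_1}$. By \cite{ESS} there are finitely many possibilities for each $\sigma(u_i)$. Finitely many of the $u_i$ generate a subgroup of finite index in $E$, so there are finitely many $\sigma$.

Write $U_1=E_1\times X_1$. For a suitable $n$, each $\sigma(u_i)$ in a given relation is an element of $\sqrt{E_1}$ times a monomial in fixed $n$th roots of a basis of $X_1$. By (\ref{laurent}), these roots are algebraically independent over $\Q(\sqrt{E_1})$. By minimality only one monomial occurs in the relation, and it is trivial since $u_0=1$. Thus $\sigma(u_i)\in\sqrt{E_1}$.

(\textbf{2}) Choose a minimal relation with $u_1$ transcendental. Apply \cite{ESS} to the group of roots of unity. We find $n\geq1$ such that $x_1^n=1$ whenever $c_0+\sum_{i\geq1}c_ix_i=0$ is a minimal relation in roots of unity. Let $\pi_0$ be the product of $u_1^n-1$ and all proper nonempty subsums of $\sum c_iu_i$. Then $\pi_0\neq0$, and $\pi_0$ is killed by every homomorphism $S\to\mathbb{C}$ taking $E$ to roots of unity. The ring $(S/I_e)\otimes\Q$ is a quotient of $\Q[E/E^e]$, hence a product of cyclotomic fields. So $\pi_0$ vanishes in it.
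\end{proof}

The next lemma is a standard finiteness property in codimension two. The unit ideal is considered to have infinite height.

\begin{lemma}\label{hull}
Let $\Lambda$ be a finitely generated $\q$-coprimary $P$-module. Let $\Lambda^+$ be the set of $\xi\in\Lambda_\q$ for which the ideal $(\Lambda:\xi)=\{r\in P\mid r\xi\in\Lambda\}$ has image of height at least $2$ in $R(\q)$. Then $\Lambda^+$ is a finitely generated $P$-module containing $\Lambda$.
\end{lemma}

\begin{proof}
Clearly $\Lambda^+$ is a submodule containing $\Lambda$. The normalization $\widetilde R$ of $R(\q)$ is finite over $R(\q)$. In a domain finitely generated over $\Z$, the height of an ideal equals its codimension. So ideals of height at least $2$ in $R(\q)$ generate such ideals in $\widetilde R$.

Consider the finite filtration $V_j=\q^j\Lambda_\q$. In a suitable basis of the $K(\q)$-space $V_j/V_{j+1}$, the image of $\Lambda\cap V_j$ lies in $\widetilde R^s$. Since $\widetilde R$ is the intersection of its localizations at primes of height $1$, the image of $\Lambda^+\cap V_j$ also lies in $\widetilde R^s$. It is therefore finitely generated for every $j$.
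\end{proof}

\subsection{Links between primes}

Until the end of the proof of Theorem \ref{non}, let $G$ be a finitely generated metabelian state-closed group which is not toric. Put $A=G'$, $Q=G/A$, $P=\Z Q$, and fix the embedding
\[
A\subseteq W=\bigoplus_{\q\in\Ass A}A^\q .
\]
For $\p\in\Ass A$ of characteristic $0$, let $E(\p)$ be the rigid part of $U(\p)$, let $S(\p)=\Z[E(\p)]$, and let $D(\p)$ be the preimage of $E(\p)$ in $G$. Among the primes for which $E(\p)$ contains a transcendental element, let $\PP$ be the set of those for which $E(\p)$ has the largest rank. This set is not empty.

Let $\varphi:G_1\to G$ be a homomorphism defined on a subgroup of finite index. We say that $\varphi$ \textit{links} $\p\in\PP$ to $\q\in\Ass A$ if there is a ring homomorphism
\[
\mu:R(\p)\to\overline{K(\q)},\quad\text{injective on }S(\p),\quad\text{with }\lambda_\q\varphi=\mu\lambda_\p\text{ on }G_1 .
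\]
In this case $\q$ has characteristic $0$ and $\mu(U(\p))\leq\sqrt{U(\q)}$. By Lemma \ref{unit}(1) and the maximality of the rank,
\begin{equation}\label{link}
\q\in\PP\qquad\text{and}\qquad\sqrt{\mu(E(\p))}=\sqrt{E(\q)} .
\end{equation}

Links can be composed. Indeed, suppose that $\varphi_1$ links $\q$ to $\q_1$ by means of $\mu_1$. Extend $\mu_1$ to the integral closure of $R(\q)$ in $\overline{K(\q)}$, which contains the image of $\mu$. The extension is injective on the integral closure of $S(\q)$, which contains $\mu(S(\p))$. So $\mu_1\mu$ shows that $\varphi_1\varphi$ links $\p$ to $\q_1$.

Let $H$ be the stabilizer of the first level. For a letter $y$, define $f_y:H\to G$ by $f_y(h)=h|_y$. We first show that sufficiently divisible elements of $A$ are moved by the $f_y$ only along links.

\begin{proposition}\label{step}
There are elements $\tau_\p\in P$, for $\p\in\PP$, with $0\neq\lambda_\p(\tau_\p)\in S(\p)$, such that the submodule
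\[
B=\{b\in A\mid b^\p\in\tau_\p A^\p\text{ for }\p\in\PP,\ \ b^\q=0\text{ for }\q\notin\PP\}
\]
has the following properties:

(1) $B\leq H'$, and so $f_y(B)\leq A$ for all $y$;

(2) if $b\in B$ and $f_y(b)^\q\neq0$, then $f_y$ links some $\p\in\PP$ with $b^\p\neq0$ to $\q$.
\end{proposition}

\begin{proof}
Both properties persist when the $\tau_\p$ are replaced by multiples. So we may secure (1), then secure (2) for each pair $(y,\q)$ separately, and multiply the elements obtained.

(\textbf{1}) As $H$ is normal, $[A,H]\leq A\cap H$ and $[A\cap H,H]\leq H'$. So the annihilator $I$ of $A/H'$ contains $(h-1)^2$ for all $h\in H$. By the Artin--Rees lemma, $A\cap I^mW\subseteq IA\subseteq H'$ for some $m$. Take $\tau_\p=(h-1)^{2m}$, where $h\in H\cap D(\p)$ and $\lambda_\p(h)\neq1$.

(\textbf{2}) Define $\psi:H'\to A^\q$ by $\psi(b)=f_y(b)^\q$; we may assume $\psi\neq0$. For $r\in\Z H$ we have $\psi(rb)=f_y(r)\psi(b)$. Moreover $f_y(r)$ acts on $A^\q$ nilpotently if $\lambda_\q f_y(r)=0$, and injectively otherwise. As $H\cap A$ centralizes $H'$, it follows that $\lambda_\q f_y$ is trivial on $H\cap A$. Hence $\lambda_\q f_y$ induces a homomorphism $\nu:P_H\to K(\q)$, where $P_H=\Z[HA/A]\subseteq P$. If $\rr=\ker\nu$, then $H'/\ker\psi$ is an $\rr$-coprimary $P_H$-module. Since $P$ is finite over $P_H$, the Artin--Rees lemma gives $m$ with
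\[
H'\cap\rr^mW\subseteq\ker\psi .
\]

Consider $\p\in\PP$ which is not linked to $\q$ by $f_y$. If $\p\cap P_H\not\subseteq\rr$, then some $s_\p\in P_H\setminus\rr$ annihilates $A^\p$. Otherwise $\nu$ factors through $\lambda_\p(P_H)$ and extends, by integrality, to $\mu:R(\p)\to\overline{K(\q)}$. By assumption $\mu$ is not injective on $S(\p)$. This domain is integral over $\lambda_\p(\Z[H\cap D(\p)])$, so $\mu$ is not injective on the latter ring either. Thus the image of $\Z[H\cap D(\p)]$ in $P_H$ contains an element $\tau\in\rr\setminus\p$. In this case we multiply $\tau_\p$ by $\tau^m$ and put $s_\p=1$.

Let $s$ be the product of the $s_\p$. Suppose that $b\in B$ has $b^\p=0$ for every $\p$ linked to $\q$. Then $sb\in H'\cap\rr^mW$, so $\psi(sb)=0$. As $s\notin\rr$, we get $\psi(b)=0$.
\end{proof}

\subsection{Uniform divisibility}

Fix $\oo\in\PP$. By irredundancy there is $a\in A$ with annihilator $\oo$ and with $a^\q=0$ for all $\q\neq\oo$. Write $R,E,S,D,\lambda$ for the objects attached to $\oo$, so that $Pa=Ra\cong R$. The essential point of the next proposition is that $\rho$ depends neither on $G_1$ nor on $\varphi$.

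\begin{proposition}\label{unif}
There is $0\neq\rho\in R$ with the following property. Let $G_1$ be a normal subgroup of finite index in $G$ containing $\rho Ra$, and let $\varphi:G_1\to G$ be a homomorphism with $\varphi(\rho Ra)\leq A$. If $\varphi$ links $\oo$ to $\q$, then $\varphi(\rho Ra)^\q\subseteq\tau_\q A^\q$.
\end{proposition}

\begin{proof}
(\textbf{1}) \textbf{Choice of $\rho$.} For $\q\in\PP$, let $\Sigma_\q$ be the set of injective homomorphisms $\sigma:S\to\overline{K(\q)}$ with $\sigma(E)\leq\sqrt{U(\q)}$. By Lemma \ref{unit}(1) this set is finite, and $\sqrt{\sigma(E)}=\sqrt{E(\q)}$ since the ranks agree. Thus $\sigma(S)$ and $S(\q)$ have the same integral closure $\overline{S(\q)}$ in $\overline{K(\q)}$. So the nonzero ideal $\lambda_\q(\tau_\q)\overline{S(\q)}$ meets $\sigma(S)$ nontrivially. With $\pi_0$ as in Lemma \ref{unit}(2), we can therefore choose $0\neq\pi\in\pi_0S$ such that
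\[
\sigma(\pi)\in\lambda_\q(\tau_\q)\,\overline{S(\q)}\qquad\text{for all }\q\in\PP,\ \sigma\in\Sigma_\q .
\]
Multiplying equations of integral dependence, we get monic polynomials $\Phi_\q\in P[t]$, with all lower coefficients in $\tau_\q P$, such that $\lambda_\q(\Phi_\q)$ vanishes at $\sigma(\pi)$ for all $\sigma\in\Sigma_\q$. Choose $n,k,j\geq1$ such that, for all $\q\in\PP$,
\[
\q^nA^\q=0,\qquad k\geq\deg\Phi_\q^n,\qquad A^\q\cap\tau_\q^j(A^\q)^+\subseteq\tau_\q A^\q .
\]
The last choice is possible by Lemma \ref{hull} and the Artin--Rees lemma. Put $\rho=\pi^{1+kj}$.

Now let $G_1,\varphi,\q$ be as in the statement, with the link given by $\mu$. Write $\Lambda=A^\q$ and $\tau=\tau_\q$.

(\textbf{2}) \textbf{Extension to $R$.} Let $e=[G:G_1]$ and $I=(u^e-1\mid u\in E)\subseteq S$. Both $eRa$ and $IRa$ lie in $G_1$. Taking commutators with the elements $g^e$, $g\in D$, we see that $eIRa$ and $I^2Ra$ lie in $G_1'$. So $\psi(r)=\varphi(ra)^\q$ defines an additive map $\psi:J\to\Lambda$ on the ideal
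\[
J=\rho R+eIR+I^2R .
\]
Let $C$ be the group ring of the abelianization of $D\cap G_1$. It acts on $R$ through $\lambda$ and on $\Lambda_\q$ through $\varphi$, and $\psi$ is $C$-linear. If $s\in C$ and $\lambda(s)\neq0$, then $\lambda_\q\varphi(s)=\mu\lambda(s)\neq0$, so $s$ acts invertibly on $\Lambda_\q$. Choose such an $s$ with $\lambda(s)\in I^2$. The formula $\psi(r)=\varphi(s)^{-1}\psi(\lambda(s)r)$ extends $\psi$ to a $C$-linear map $R\to\Lambda_\q$.

(\textbf{3}) \textbf{Assertion:} $\psi(\pi R)\subseteq\Lambda^+$.

By Lemma \ref{unit}(2), $c\pi\in I$ for some integer $c\geq1$. Hence, for $\xi\in\psi(\pi R)$, the ideal $(\Lambda:\xi)$ contains $ec$ and all $(\varphi(g^e)-1)^2$ with $g\in D$. By (\ref{link}), the elements $\lambda_\q\varphi(g^e)$ form a subgroup of finite index in $E(\q)$. So any prime of $R(\q)$ containing the image of $(\Lambda:\xi)$ meets $S(\q)$ in an ideal of finite index, which is maximal. Since $S(\q)$ has characteristic $0$ and contains a transcendental element, its maximal ideals have height at least $2$. By (\ref{laurent}), the prime of $R(\q)$ also has height at least $2$.

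(\textbf{4}) \textbf{Assertion:} the modules $\Lambda_i=P\psi(\pi^iR)$ satisfy $\Lambda_{i+k}\subseteq\tau\Lambda_i$.

Form the ring $\mathcal{S}=S\otimes_CP_\q$, where $C$ maps to $P_\q$ through $\varphi$. The domain $S$ is finite over $S_1=\lambda(C)$, and $\mu$ embeds $S_1$ in $K(\q)$. As the characteristic is $0$, the ring
\[
\mathcal{S}/\q\mathcal{S}=S\otimes_{S_1}K(\q)
\]
is a finite product of finite field extensions of $K(\q)$. Its $K(\q)$-homomorphisms to $\overline{K(\q)}$ correspond to the extensions of $\mu|_{S_1}$ to $S$, and these all belong to $\Sigma_\q$. Therefore $\Phi_\q(\pi)\in\q\mathcal{S}$, and $\Phi_\q(\pi)^n\in\q^n\mathcal{S}$.

The map $\psi$ induces a $P_\q$-linear map from the $\mathcal{S}$-module $R\otimes_CP_\q$ to $\Lambda_\q$, and $\q^n\Lambda_\q=0$. Writing $\Phi_\q^n=\sum_l c_lt^l$, we obtain
\[
\sum_l c_l\,\psi(\pi^lr)=0\qquad(r\in R).
\]
The leading coefficient is $1$, the others lie in $\tau P$, and the degree is at most $k$. This proves the assertion.

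(\textbf{5}) By (3) and (4), $\psi(\rho R)\subseteq\tau^j\Lambda_1\subseteq\tau^j\Lambda^+$. Also $\psi(\rho R)\subseteq\Lambda$. By the choice of $j$, we have $\psi(\rho R)\subseteq\tau\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{non}}

Let $N=\rho Ra$, a nontrivial subgroup of $G$. Let $G(n)$ be the stabilizer of level $n$. For a vertex $v$ of that level, define $\varphi_v:G(n)\to G$ by $\varphi_v(g)=g|_v$. We prove by induction on $n$ that $N\leq G(n)$ and that, for every $v$ of level $n$,

(i) $\varphi_v(N)\leq A$, and $\varphi_v$ links $\oo$ to every $\q$ with $\varphi_v(N)^\q\neq0$;

(ii) $\varphi_v(N)\leq B$.

\noindent By (\ref{link}) and Proposition \ref{unif}, (ii) follows from (i). For $n=0$, (i) holds by the choice of $a$.

Assume the statements for $n$. Then $\varphi_v(N)\leq B\leq H'$ for all $v$ of level $n$, so $N\leq G(n+1)$. On $G(n+1)$ we have $\varphi_{vy}=f_y\varphi_v$, whence $\varphi_{vy}(N)\leq A$. Suppose $\varphi_{vy}(N)^\q\neq0$. By Proposition \ref{step}, $f_y$ links to $\q$ some $\p$ with $\varphi_v(N)^\p\neq0$. By induction $\varphi_v$ links $\oo$ to $\p$. So $\varphi_{vy}$ links $\oo$ to $\q$, which proves (i).

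Thus $N$ fixes every vertex of the tree, a contradiction. \qed

\subsection{Proof of Corollary \ref{fp}}

By Theorem \ref{main}, whose proof is completed in Section 5, it suffices to prove the following lemma. The last sentence of the corollary uses only the lemma and Theorem \ref{non}.

\begin{lemma}\label{tame}
The following are equivalent for a finitely presented metabelian group $G$: (1) $G$ is toric; (2) $U(\p)$ consists of algebraic numbers for every $\p\in\Ass G'$ of characteristic $0$; (3) $G$ does not contain $\Z\wr\Z$.
\end{lemma}

\begin{proof}
If (2) holds, then $G$ is toric. Also $G'\otimes\Q$ is then finite dimensional, so (3) holds.

Suppose that (2) fails for the annihilator $\p$ of $a\in G'$. If $\lambda_\p(g)$ is transcendental, then $\langle a,g\rangle\cong\Z\wr\Z$, so (3) fails. Assume that $G$ is nevertheless toric. Then $R(\p)=\Z[E][X]$ with $E$ algebraic and $X\neq1$. Let $\chi:Q\to\Z$ be an epimorphism factoring through $U(\p)/E$, and let $P_{\pm}$ be the monoid rings of $\{u\in Q\mid\pm\chi(u)\geq0\}$. These rings are Noetherian. The ring $R(\p)$ is graded by $\chi$, with nonzero components in all degrees, so it is finitely generated over neither $P_+$ nor $P_-$. The same then holds for $G'$, which contains a copy of $R(\p)$. But by the theorem of Bieri and Strebel \cite{BiSt}, finite presentability of $G$ implies that $G'$ is finitely generated over $P_+$ or over $P_-$.
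\end{proof}

\section{Representations in characteristic $p$}

Let $Q$ be a finitely generated abelian group and $P=\Z Q$. By a \textit{Cartier operator} on a $P$-module $M$ we mean an additive map $\kappa:M\to M$ whose kernel contains no nonzero submodule and which satisfies, for some integer $q\geq2$,
\[
\kappa(u^qm)=u\,\kappa(m)\qquad(u\in Q,\ m\in M).
\]
This is a form of the skew condition of \cite{DS1}. The fact that such operators contract degrees is familiar from the work of Christol \cite{Chr} and Anderson \cite{And}.

\begin{proposition}\label{cart}
If a finitely generated $P$-module $M$ of finite exponent has a Cartier operator, then $M\rtimes Q$ is a transitive contracting group.
\end{proposition}

\begin{proof}
(\textbf{1}) \textbf{Degrees.} Write $Q=X\times Q_0$, with $Q_0$ finite and $X\cong\Z^d$. For $u\in Q$, let $|u|$ be the maximum norm of its component in $X$. Choose a finite generating set $\{m_i\}$ of $M$, and let $M_n$ be the additive span of the elements $um_i$ with $|u|\leq n$. Each $M_n$ is finite. Let $|m|$ be the least $n\geq0$ with $m\in M_n$. Then $|(m,u)|=\max(|m|,|u|)$ is subadditive on $M\rtimes Q$ and has finite sublevel sets.

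Every $u\in Q$ can be written as $x^qu_0$ with $x\in X$, $|x|\leq|u|/q$ and $|u_0|<q$. As $\kappa(um_i)=x\kappa(u_0m_i)$, there is an integer $c\geq0$ with
\[
|\kappa(m)|\leq|m|/q+c\qquad(m\in M).
\]

(\textbf{2}) \textbf{The pair.} By P. Hall's theorem \cite{Hall}, $M\rtimes Q$ is residually finite. So there is a submodule $M^0$ of finite index with $M^0\cap M_{2c+2}=0$. Put
\[
H=M^0\rtimes X^q,\qquad f(m,x^q)=(\kappa(m),x),
\]
where $X^q$ is the subgroup of $q$th powers. Then $f$ is a homomorphism satisfying (\ref{con}).

(\textbf{3}) \textbf{Simplicity.} Let $N\leq H$ be normal in $M\rtimes Q$ and $f$-invariant. Its projection to $X$ lies in $\bigcap_kX^{q^k}=1$, so $N$ is a submodule of $M^0$. Suppose $N\neq0$, and choose $0\neq m\in N$ with $|m|$ minimal. There is $u\in Q$ with $\kappa(um)\neq0$, and we may take $|u|<q$. Then $|m|\leq|\kappa(um)|\leq|m|/2+1+c$. Hence $m\in M^0\cap M_{2c+2}=0$, a contradiction.
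\end{proof}

The case $M=0$ shows that $Q$ is itself a transitive contracting group.

\begin{proposition}\label{exist}
Let $M$ be a finitely generated $P$-module and $p$ a prime number.

(1) If $pM=0$, then $M$ has a Cartier operator.

(2) If $M$ is $\p$-coprimary and $p\in\p$, then $M$ embeds in a finitely generated module of finite exponent which has a Cartier operator.
\end{proposition}

\begin{proof}
(\textbf{1}) We may replace $P$ by $\F_pQ$. For $\p\in\Ass M$, let $V(\p)$ be the socle of $M_\p$. Choose a basis of this $K(\p)$-space coming from elements of $M$ annihilated by $\p$. These elements generate a submodule $N(\p)\cong R(\p)^s$ of $M$, which we also view inside $V(\p)=K(\p)^s$. The sum of the $N(\p)$ is direct, since their associated primes are distinct.

By Krull's intersection theorem there is a power $q>1$ of $p$ such that $V(\p)$ embeds in $\overline M=M_\p/\p^qM_\p$ for every $\p\in\Ass M$. Letting $r\in P_\p$ act as $r^q$ makes $\overline M$ a $K(\p)$-space. Choose a nonzero additive map $\theta:K(\p)\to K(\p)$ with $\theta(r^qz)=r\theta(z)$. Apply it to the coordinates of $V(\p)$, and extend linearly to $\overline M$ with its new structure. We obtain an additive map
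\[
\kappa_\p:M\to V(\p),\qquad\kappa_\p(r^qm)=r\kappa_\p(m).
\]
Its image is a finitely generated $P$-module, because $P$ is finite over its subring of $q$th powers. After multiplying $\kappa_\p$ by an element outside $\p$, we may assume that the image lies in $N(\p)$. Put $\kappa=\sum_\p\kappa_\p$.

A nonzero submodule of $M$ contains an element $m$ whose annihilator is some $\p\in\Ass M$. The image of $m$ in $V(\p)$ has a coordinate $z\neq0$. As $R(\p)z$ spans $K(\p)$ over its subfield of $q$th powers, $\theta(R(\p)z)\neq0$. Hence $\kappa_\p(Pm)\neq0$, and so $\kappa(Pm)\neq0$.

(\textbf{2}) Let $F$ be the ring endomorphism of $P$ with $F(u)=u^p$ for $u\in Q$. It is finite, and $F(r)\equiv r^p$ modulo $p$. So $\p$ is the only prime whose preimage under $F$ is $\p$, and inverting $F(P\setminus\p)$ already produces $P_\p$. Choose $n$ with $\p^nM=0$. Then $F$ induces a finite local endomorphism of the Artinian ring $\mathcal{O}=P_\p/\p^nP_\p$, and $\mathcal{O}$ is spanned over $F(\mathcal{O})$ by the image of $P$.

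Let $\Omega$ be the injective hull of the residue field of $\mathcal{O}$. Let $F_*\mathcal{O}$ denote $\mathcal{O}$ regarded as a module over itself through $F$. By duality for finite maps of Artinian local rings \cite[\S21.1]{Eis}, $\Hom_{\mathcal{O}}(F_*\mathcal{O},\Omega)\cong\Omega$, where $\mathcal{O}$ acts on the left side by multiplication on the argument. Evaluation at $1$ gives an additive map $\kappa:\Omega\to\Omega$ with $\kappa(F(r)\omega)=r\kappa(\omega)$, and with $\kappa(\mathcal{O}\omega)\neq0$ for $\omega\neq0$. By the spanning property above, also $\kappa(P\omega)\neq0$.

Now $M\subseteq M_\p\subseteq\Omega^s$ for some $s$, and we apply $\kappa$ to coordinates. As $\Omega$ has finite length, $M$ lies in a finitely generated $P$-submodule $\widetilde M$ with $\widetilde M_\p=\Omega^s$. The $P$-module $\kappa(\widetilde M)$ is finitely generated, so $h\kappa(\widetilde M)\subseteq\widetilde M$ for some $h\in P\setminus\p$. Then $h\kappa$ is a Cartier operator on $\widetilde M$, and $p^n\widetilde M=0$.
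\end{proof}

\subsection{Proof of Theorem \ref{charp}}

The first assertion follows from Propositions \ref{cart} and \ref{exist}(1).

For the second, let $G$ be any finitely generated metabelian group and consider the embedding of Lemma \ref{red}(2). The torsion subgroup of $G'$ maps trivially to the factors of characteristic $0$, so it embeds in the product of the others. By Propositions \ref{cart} and \ref{exist}(2), we conclude:
\begin{equation}\label{tors}
\begin{gathered}
\text{$G$ has a homomorphism to a transitive contracting metabelian group}\\
\text{which is injective on the torsion subgroup of $G'$.}
\end{gathered}
\end{equation}
If $G'$ is periodic, the product of this homomorphism with $G\to G/G'$ is the required embedding. \qed

\section{Representations in characteristic $0$}

For an abelian group $L$ and a free abelian group $X$, write $L[X]=L\otimes\Z X$. Its elements are finite sums $\alpha=\sum_{x\in X}\alpha_xx$.

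\begin{lemma}\label{shape}
Let $M$ be a finitely generated $\p$-coprimary $\Z Q$-module, with $\p$ toric. Then $Q=Q_1\times X$ with $X$ free abelian, and $M$ embeds in $L[X]$, where $L$ is a finitely generated $\Z Q_1$-module which is torsion-free of finite rank as an abelian group. If $\p$ is cyclotomic, then $L\rtimes Q_1$ is virtually nilpotent.
\end{lemma}

\begin{proof}
Let $Q_1$ consist of the elements with algebraic image in $K(\p)$, and let $X$ be a complement. As $\p$ is toric, $\p\cap\Z X=0$, so $M$ is torsion-free over $\Z X$. The image $\mathcal{B}$ of $\Q Q_1$ in $\mathrm{End}(M\otimes\Q)$ is finite dimensional, because a power of $\p$ annihilates $M$. Hence $M\otimes\Q$ is finitely generated over $\Q X$, and there is a $\Q X$-linear embedding $\iota:M\otimes\Q\to(\Q X)^s$.

The map $m\mapsto(b\mapsto\iota(bm))$ is a $\Z Q$-linear embedding of $M$ in
\[
\Hom_\Q(\mathcal{B},(\Q X)^s)=V[X],\qquad V=\Hom_\Q(\mathcal{B},\Q^s).
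\]
Let $L$ be the $\Z Q_1$-submodule of $V$ generated by the coefficients of a finite generating set of $M$. If $\p$ is cyclotomic, a subgroup of finite index in $Q_1$ acts unipotently on $V$. So $L\rtimes Q_1$ is virtually nilpotent.
\end{proof}

Now let $L\neq0$ be torsion-free of finite rank, and let $E$ be a finitely generated abelian subgroup of $\mathrm{Aut}(L)$ over which $L$ is finitely generated. Let $X\neq1$ be free abelian of finite rank. We may assume $L\subseteq\Z[1/n]^s$. Fix a prime $\ell\nmid n$. Then $L/\ell L$ is finite and $\bigcap_k\ell^kL=0$. Define
\[
\varepsilon(\alpha)=\sum_x\alpha_x\in L,\qquad\kappa(\alpha)=\sum_x\alpha_{x^2}\,x\in L[X].
\]
The use of a halving map together with an augmentation goes back to the intransitive representation of $\Z\wr\Z$ in \cite{DSS}. An extra copy of $L$, on which $X$ acts trivially, lets us merge them into one virtual endomorphism.

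\begin{proposition}\label{zero}
The group $\Gamma=(L[X]\oplus L)\rtimes(E\times X)$ is a transitive automaton group.
\end{proposition}

\begin{proof}
Let $H$ consist of the elements $(\alpha,l;u,x^2)$ with $l+\varepsilon(\alpha)\in\ell L$. It is a subgroup of finite index, and
\[
f(\alpha,l;u,x^2)=\Bigl(\kappa(\alpha),\frac{l+\varepsilon(\alpha)}{\ell};u,x\Bigr)
\]
is a homomorphism.

(\textbf{1}) \textbf{Simplicity.} Let $N\leq H$ be normal in $\Gamma$ and $f$-invariant. As $E\times X$ acts faithfully on $L[X]$, it suffices to show that $N_0=N\cap(L[X]\oplus L)$ is zero. If $(0,l)\in N_0$, then $l\in\bigcap_k\ell^kL=0$.

Suppose $(\alpha,l)\in N_0$ with $\alpha\neq0$. After a translation, the coefficient $c$ of $\alpha$ at the identity of $X$ is nonzero. Iterating $f$, we find an element $(c,l')\in N_0$. Let $x$ belong to a basis of $X$. Then $N_0$ contains, in turn,
\[
(c,l')-x(c,l')=(c-cx,0),\qquad f(c-cx,0)=(c,0),\qquad f(cx,0)=(0,c/\ell).
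\]
So $c=0$, a contradiction.

(\textbf{2}) \textbf{States.} Take the transversal of elements $(0,d;1,w)$, where $d$ and $w$ run over representatives of $L/\ell L$ and $X/X^2$. The states of $(\alpha,l;u,x)$ at the first level have the form
\[
\Bigl(\kappa(w'^{-1}\alpha),\ \frac{l+\varepsilon(\alpha)+ud-d'}{\ell};\ u,\ (xww'^{-1})^{1/2}\Bigr).
\]
Under iteration, the third coordinate is constant and the fourth stays bounded. The first has bounded support, and its coefficients are among those of $\alpha$. So these three coordinates take finitely many values. The second changes by maps $l\mapsto(l+b)/\ell$ with $b$ in a finite set, so it stays bounded in $\Q^s$. Since it remains in $\Z[1/n]^s$ and $\ell\nmid n$, its denominators stay bounded too. Hence every element has finitely many states.
\end{proof}

For example, take $L=\Z$, $E=1$, $X=\langle x\rangle$ and $\ell=2$. Listing states according to the input letter, we obtain the automorphisms
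\[
a=(a,ab,1,b)(0\,1)(2\,3),\qquad b=(1,b,1,b)(0\,1)(2\,3),\qquad x=(1,1,x,x)(0\,2)(1\,3)
\]
of the $4$-ary tree, with $ab=(ab,ab,b,b)$. They generate a transitive automaton group isomorphic to $(\Z\wr\Z)\times\Z$, although $\Z\wr\Z$ is not transitive self-similar.

\subsection{Proof of Theorem \ref{main}}

Clearly (3) implies (1). By Theorem \ref{non} and Lemma \ref{red}(1), (1) implies (4).

Assume (4). By Lemma \ref{red}(2), it suffices to prove (2) for $M\rtimes Q$, where $M$ is $\p$-coprimary and $\p$ has positive characteristic or is toric. The first case follows from Propositions \ref{cart} and \ref{exist}(2). In the second, Lemma \ref{shape} embeds $M\rtimes Q$ in $(L[X]\rtimes(E\times X))\times Q$, where $E$ is the image of $Q_1$ in $\mathrm{Aut}(L)$. We enlarge $X$ if it is trivial, and apply Proposition \ref{zero}.

Finally, assume (2), say $G\leq\Gamma$ with alphabet $Y$. Add a letter $*$ to $Y$. Let $(g,\gamma)\in G\times\Gamma$ fix $*$ and permute $Y$ as $\gamma$ does, with states
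\[
(g,\gamma)|_y=(1,\gamma|_y),\qquad(g,\gamma)|_*=(1,g).
\]
This representation is faithful, state-closed and finite-state, which gives (3). \qed

\subsection{Proof of Theorem \ref{dom}}

(\textbf{1}) In positive characteristic, apply Theorem \ref{charp}. If $U$ is algebraic, take $L=R$ and $\ell$ as above. The map $(\ell r,u)\mapsto(r,u)$ is simple, as in \cite{KS}, because $\bigcap_k\ell^kR=0$. The representation is finite-state by the last argument in the proof of Proposition \ref{zero}.

(\textbf{2.1}) Write $U=E\times X$, with $E$ algebraic, so that $R=L[X]$ for $L=\Z[E]$. Consider the virtual endomorphisms
\[
f_1(\alpha;u,x^2)=(\kappa(\alpha);u,x),\qquad f_2(\alpha;u,x)=(\varepsilon(\alpha)/\ell;u,1),
\]
the second being defined when $\varepsilon(\alpha)\in\ell L$. A nontrivial normal subgroup meets $R$ nontrivially. If it is $f_1$-invariant, it contains a constant $0\neq c\in L$. If it is also $f_2$-invariant, it contains all $c/\ell^k$, which is impossible. So $f_1$ and $f_2$ define a faithful representation. With the transversals $\{(0;1,w)\}$ and $\{(d;1,1)\}$, it is finite-state by the estimates in Proposition \ref{zero}.

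(\textbf{2.2}) The following argument extends that of \cite{DS2}. Suppose that $(H,f)$ is a simple pair. Let $H_1$ be the normal core of $H$, of index $n$, and put $R_0=R\cap H_1$. This is an ideal of finite index containing $nR$. The subgroup $H_1'\leq R_0$ is nontrivial and normal in $G$, so $f(H_1')$ is a nontrivial subgroup of $R$. Its centralizer is $R$, whence $f(R_0)\subseteq R$. Denoting projection to $U$ by a bar, we have $f(\bar hr)=\overline{f(h)}f(r)$ for $h\in H_1$ and $r\in R_0$.

Choose $h\in H_1$ with $\bar h$ transcendental, and put $w=\overline{f(h)}$. If $w$ is a root of a nonzero integer polynomial $m$, then $f$ kills the nonzero ideal $m(\bar h)R_0$, contrary to simplicity. So $w\notin E$. Now $nR/nR_0$ is finite and $f(nR_0)\subseteq nR$. Hence the image of $f(nR)$ in $R/nR=(L/nL)[X]$ is finite and $w$-invariant. As $w$ translates supports, this image is zero. Thus $nR$ is $f$-invariant, again a contradiction.

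(\textbf{3}) The subgroup $G'$ is a nonzero ideal of $R$. So it has a single associated prime $\p$, and $U(\p)=U$. Apply Theorem \ref{non}. \qed

\section{Actions of polynomial growth}

\subsection{Proof of Theorem \ref{growth}}

(\textbf{1}) \textbf{Contracting groups.} It is well known that a finitely generated subgroup of a contracting group acts on the tree with polynomial growth (see \cite{Nek}). We recall the reason. Enlarge a finite symmetric generating set to a finite set $\Sigma$ which contains $1$ and the set in the definition of contraction. There is $k$ such that all states of elements of $\Sigma^2$ at level $k$ lie in $\Sigma$. Then all states of elements of $\Sigma^{2^j}$ at level $kj$ lie in $\Sigma$. Hence $|\Sigma^{2^j}v|\leq|Y|^{kj}|\Sigma|$ for every vertex $v$.

(\textbf{2}) \textbf{Sufficiency.} Having a faithful action of polynomial growth passes to finitely generated subgroups and, by disjoint unions, to finite direct products. So it is enough to treat the factors in Lemma \ref{red}(2). Those of positive characteristic embed in contracting groups, by Section 4.

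The others embed in groups $L[X]\rtimes(Q_1\times X)$ with $\Delta=L\rtimes Q_1$ virtually nilpotent, by Lemma \ref{shape}. Such a group acts faithfully on $\Delta\times X$ by
\[
(\alpha;u,x)(\delta,w)=\bigl((\alpha_{xw},u)\delta,\ xw\bigr).
\]
Each generator multiplies every point on the left by an element of a fixed finite subset of the virtually nilpotent group $\Delta\times X$. So the growth is polynomial.

(\textbf{3}) \textbf{Necessity.} We use the Frobenius congruence in the manner of Dobrowolski \cite{Dob}, and limits of stabilizers as in \cite{LM}. Suppose that $G$ acts faithfully with growth at most $Cn^D$, where $D$ is an integer. Suppose also that the annihilator $\p$ of $a\in G'$ is a prime of characteristic $0$ which is not cyclotomic. Put $R=R(\p)$.

There are multiplicatively independent elements $x_1,\dots,x_d\in U(\p)$ and a nonzero integer polynomial $h$, of degree $\delta$ say, with $h(x)=0$. The sequence $n\mapsto h(x_1^n,\dots,x_d^n)$ is a nonzero linear recurrence in which no ratio of distinct characteristic roots is a root of unity. By the Skolem--Mahler--Lech theorem it has finitely many zeros. So for every large prime $\ell$,
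\[
0\neq g:=h(x_1^\ell,\dots,x_d^\ell)=h(x_1^\ell,\dots,x_d^\ell)-h(x)^\ell=\ell\,g_1(x),
\]
where $g_1$ is an integer polynomial of degree at most $\delta\ell$. Fix such a prime.

For each $k$ choose a point moved by the nontrivial element $k!\,g^Da$. Let $R_k$ be the additive group of those $r\in R$ for which $ra$ fixes this point. Along a subsequence, the characteristic functions of the $R_k$ converge pointwise to that of a subgroup $R_\infty$. The element $g^D$ has infinite order in $R/R_\infty$. Moreover, the elements $r$ for which $ra$ has length at most $n$ have at most $Cn^D$ images in $R/R_\infty$.

For $0\leq j\leq D$, let $V_j\leq R/R_\infty$ be generated by the elements $g^jm$, where $m$ is a monomial in $x_1,\dots,x_d$ of degree at most $(D-j)\delta\ell$. From $g=\ell g_1(x)$ we get $V_{j+1}\subseteq\ell V_j$. Each $V_j$ is finitely generated and contains $g^D$, so $V_j\neq\ell V_j$. Choose a generator $g^jm_j\notin\ell V_j$. Considering the first index at which two of them differ, we see that the $\ell^{D+1}$ sums
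\[
r=\sum_{j=0}^Dc_j\,g^jm_j,\qquad0\leq c_j<\ell,
\]
are distinct in $R/R_\infty$.

Now expand these sums using $g=h(x_1^\ell,\dots,x_d^\ell)$. The number of monomials is bounded independently of $\ell$, and their degrees and coefficients are $O(\ell)$. So $ra$ has length at most $C_1\ell$, with $C_1$ independent of $\ell$. Hence $\ell^{D+1}\leq C(C_1\ell)^D$, which is false for large $\ell$. \qed

\subsection{Proof of Corollary \ref{contr}}

Let $A_0$ be the torsion subgroup of $A=G'$. If $G$ embeds in a contracting group, it is cyclotomic by (1) above and Theorem \ref{growth}. By Lemma \ref{tame}, $U(\p)$ is then finite for every $\p\in\Ass A$ of characteristic $0$. So a subgroup of finite index in $G$ acts unipotently on $A/A_0$, and $G/A_0$ is virtually nilpotent.

Conversely, let $N$ be a periodic normal subgroup with $G/N$ virtually nilpotent. Then $G/(N\cap A)$ is virtually nilpotent, and so is its quotient $G/A_0$. By (\ref{tors}), it remains to embed $G/A_0$ in a transitive contracting group.

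A finitely generated virtually nilpotent group embeds in $UT_n(\Z)\wr F$ for some $n$ and some finite group $F$. On $UT_n(\Z)$, the function $|g|=\max_{i<j}|g_{ij}|^{1/(j-i)}$ is subadditive and has finite sublevel sets. It is doubled by the endomorphism $\delta:(g_{ij})\mapsto(2^{j-i}g_{ij})$, whose image has finite index. Extend $|\cdot|$ to the wreath product by taking the maximum over the coordinates. On $\delta(UT_n(\Z))^F$, the map $f$ given by $\delta^{-1}$ in each coordinate halves $|\cdot|$. It is therefore simple and satisfies (\ref{con}). \qed

\begin{thebibliography}{99}

\bibitem{DS1} Dantas, A., Sidki, S., On state-closed representations of restricted wreath product of groups of type $G_{p,d}=C_p\,wr\,C^d$, arXiv preprint, May 2015.

\bibitem{BarSid} Bartholdi, L., Sidki, S., Self-similar products of groups, Groups Geom. Dyn. 14 (2020), 107--115.

\bibitem{KS} Kochloukova, D., Sidki, S., Self-similar groups of type $FP_n$, Geom. Dedicata 204 (2020), 241--264.

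\bibitem{DS2} Dantas, A., Sidki, S., On self-similarity of wreath products of abelian groups, Groups Geom. Dyn. 12 (2018), 1061--1068.

\bibitem{BDS} Berlatto, A., Dantas, A., Santos, T., Self-similarity of some soluble relatively free groups, arXiv:2406.10665.

\bibitem{DSS} Dantas, A., Santos, T., Sidki, S., Intransitive self-similar groups, J. Algebra 567 (2021), 564--581.

\bibitem{KL} Kochloukova, D., de Sousa Luiz, M., Non self-similar metabelian groups, arXiv:2509.05798.

\bibitem{LM} Le Boudec, A., Matte Bon, N., Growth of actions of solvable groups, arXiv:2205.11924.

\bibitem{NS} Nekrashevych, V., Sidki, S., Automorphisms of the binary tree: state-closed subgroups and dynamics of $1/2$-endomorphisms, London Math. Soc. Lecture Note Ser. 311 (2004), 375--404.

\bibitem{Eis} Eisenbud, D., Commutative algebra with a view toward algebraic geometry, Graduate Texts in Mathematics 150, Springer, 1995.

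\bibitem{ESS} Evertse, J.-H., Schlickewei, H. P., Schmidt, W. M., Linear equations in variables which lie in a multiplicative group, Ann. of Math. 155 (2002), 807--836.

\bibitem{BiSt} Bieri, R., Strebel, R., Valuations and finitely presented metabelian groups, Proc. London Math. Soc. 41 (1980), 439--464.

\bibitem{Chr} Christol, G., Ensembles presque p\'eriodiques $k$-reconnaissables, Theoret. Comput. Sci. 9 (1979), 141--145.

\bibitem{And} Anderson, G. W., An elementary approach to $L$-functions mod $p$, J. Number Theory 80 (2000), 291--303.

\bibitem{Hall} Hall, P., On the finiteness of certain soluble groups, Proc. London Math. Soc. 9 (1959), 595--622.

\bibitem{Nek} Nekrashevych, V., Self-similar groups, Math. Surveys and Monographs 117, American Mathematical Society, 2005.

\bibitem{Dob} Dobrowolski, E., On a question of Lehmer and the number of irreducible factors of a polynomial, Acta Arith. 34 (1979), 391--401.

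\end{thebibliography}
\end{document}
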